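\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lmat}{L^{\mathrm{mat}}}
\newcommand{\Lcl}{L^{\mathrm{cl}}}
\DeclareMathOperator{\tr}{tr}

\title[Lieb--Thirring inequalities and eigenvalue ratios on graphs]{Sharp Lieb--Thirring inequalities and eigenvalue ratios on quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how cycles and Neumann leaves enter two families of universal eigenvalue inequalities on metric graphs. First, we prove that the Lieb--Thirring inequality holds on every Dirichlet tree with the optimal constant of the real line, for $\gamma=\frac12$ and for all $\gamma\ge1$. For general trees this was known only for $\gamma\geq 2$, by work of Demirel and Harrell. On a graph with $N$ Neumann leaves and $\beta$ independent cycles, other than a circle, the inequality holds for every $\gamma\ge\frac12$ with the constant for matrix potentials on the line, once $(N+\beta)/2$ eigenvalues are omitted. This number cannot in general be reduced. Second, we explain these results by a structure theorem: infinitely many copies of a Dirichlet tree with commensurable edge lengths are unitarily equivalent to a vector-valued problem on the line with partial Dirichlet conditions. Third, we show that the supremum of $\lambda_k/\lambda_j$ over all compact graphs is comparable to $k(k+N+\beta)/j^2$, uniformly in all four parameters. This solves a problem of Harrell, Kennedy and Ramos.
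\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper asks why Dirichlet trees satisfy the spectral inequalities of Euclidean space, and how much of this survives on an arbitrary metric graph.

For $\gamma\ge\frac12$ and $V\ge0$, the negative eigenvalues $E_j$ of $-\frac{d^2}{dx^2}-V$ on $\R$ satisfy the Lieb--Thirring inequality \cite{LT76,W96}
\begin{equation}\label{eq:lt-line}
 \sum_j |E_j|^\gamma\le L_\gamma\int_\R V^{\gamma+1/2}\,dx .
\end{equation}
Here $L_\gamma$ denotes the optimal constant. The inequality also holds for nonnegative Hermitian matrix potentials $W$, with $\tr W^{\gamma+1/2}$ on the right. We write $\Lmat_\gamma\ge L_\gamma$ for the optimal constant valid for all matrix sizes. With $\Lcl_\gamma=\frac1{2\pi}\int_\R(1-\xi^2)_+^\gamma\,d\xi$, it is known that
\begin{equation}\label{eq:known}
 L_{1/2}=\Lmat_{1/2}=\tfrac12,\qquad
 L_\gamma=\Lmat_\gamma=\Lcl_\gamma\quad(\gamma\ge\tfrac32),\qquad
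 \Lmat_\gamma\le2\Lcl_\gamma\quad(\gamma\geq\tfrac12).
\end{equation}
See \cite{HLT98,HLW00} for the first and last statements, and \cite{LT76,AL78,LW00} for the second.

On a metric graph we impose Kirchhoff conditions at interior vertices, and a Dirichlet or a Neumann condition at each leaf. We write $N$ for the number of Neumann leaves, $\beta$ for the number of independent cycles, and
\[
 \nu:=N+\beta .
\]
A \emph{Dirichlet tree} is a graph with $\nu=0$. Demirel and Harrell \cite{DH10} carried the sharp inequality over to such trees by means of commutator sum rules, a method which requires $\gamma\ge2$.

\begin{theorem}[Demirel--Harrell]\label{thm:dh}
On a Dirichlet tree with finitely many edges, \eqref{eq:lt-line} holds with the constant $\Lcl_\gamma$ for every $\gamma\ge2$.
\end{theorem}

They also showed that a single loop can destroy this inequality. Exner, Laptev and Usman \cite{ELU14} obtained sharp inequalities at $\gamma=\frac32$ on the half-line and applied them to star graphs. Other inequalities of Lieb--Thirring type on trees are in \cite{EFK11}. As far as we know, the optimal constant on a general tree has not been determined for any $\gamma<2$. If all interior vertices have even degree, one can simply cut the tree into paths. The difficulty comes from vertices of odd degree.

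The same topological quantities govern the eigenvalues $\lambda_k$ of the Laplacian on a compact graph. If $\Gamma$ has length $L$ and is not a circle, then
\begin{equation}\label{eq:bkkm}
 \lambda_k\ge\Big(k-\frac\nu2\Big)_+^2\frac{\pi^2}{L^2},
\end{equation}
see \cite[Theorem~4.7]{BKKM17}. Harrell, Kennedy and Ramos \cite{HKR26} recently proved the sharp bound $\lambda_2/\lambda_1\le4$ on Dirichlet trees, the counterpart of the Ashbaugh--Benguria theorem \cite{AB92}. For general graphs they obtained
\begin{equation}\label{eq:hkr}
 \frac{\lambda_k}{\lambda_j}\le\frac{4k^2}{(j-\nu)^2}\qquad(k>j>\nu).
\end{equation}
They asked in what further senses Dirichlet trees are analogous to Euclidean domains, and whether a ratio bound depending only on $k,j,N,\beta$ exists when $j\le\nu$.

We have three aims.
\begin{enumerate}
\item We prove Lieb--Thirring inequalities on all graphs with the constants of the line, and identify the correction for cycles and Neumann leaves (Theorems~\ref{thm:lt} and~\ref{thm:lt-tree}).
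\item We show that a graph can be \emph{unfolded} into a matrix Schr\"odinger operator on the line. This is the source of the first result (Theorem~\ref{thm:unfold}).
\item We find the order of magnitude of the largest possible value of $\lambda_k/\lambda_j$, for all indices and all topologies (Theorem~\ref{thm:ratio}).
\end{enumerate}

\subsection{Sharp Lieb--Thirring inequalities}

Graphs are connected and locally finite, but need not be compact. Let $E_1\le E_2\le\dots$ be the min-max values of $-\Delta-V$, as defined in Section~\ref{sec:prelim}, and write $E_-=\max\{-E,0\}$.

\begin{theorem}\label{thm:lt}
Let $\Gamma$ be a metric graph with $\nu<\infty$ which is not a circle. Let $\gamma\ge\frac12$ and $0\le V\in L^{\gamma+1/2}(\Gamma)$. Then
\begin{equation}\label{eq:lt}
 \sum_{j\ge1} w_j\,(E_j)_-^\gamma\le\Lmat_\gamma\int_\Gamma V^{\gamma+1/2}\,dx,
 \qquad w_j:=\min\Big\{1,\Big(j-\frac\nu2\Big)_+\Big\}.
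\end{equation}
Moreover:
\begin{enumerate}
\item On no graph can $\Lmat_\gamma$ be replaced by a constant smaller than $L_\gamma$. Hence \eqref{eq:lt} is sharp on every graph when $\gamma=\frac12$ or $\gamma\ge\frac32$.
\item Let $\gamma\in\{\frac12,\frac32\}$, and fix $N$ and $\beta$ with $\nu\geq1$. If $\nu/2$ is replaced by a smaller number, then \eqref{eq:lt} fails on some graph with these values of $N$ and $\beta$.
\end{enumerate}
\end{theorem}

The weights $w_j$ omit the lowest $\nu/2$ eigenvalues; if $\nu$ is odd, one eigenvalue is counted with weight $\frac12$. On Dirichlet trees nothing is omitted, and for $\gamma\geq1$ we can also dispense with matrix potentials.

\begin{theorem}\label{thm:lt-tree}
Let $\gamma=\frac12$ or $\gamma\ge1$. On every Dirichlet tree, finite or infinite,
\[
 \sum_{j\geq1}(E_j)_-^\gamma\le L_\gamma\int_\Gamma V^{\gamma+1/2}\,dx ,
\]
and $L_\gamma$ is the optimal constant.
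\end{theorem}

\begin{remark}
\begin{enumerate}
\item For the Neumann half-line and $\gamma=\frac32$, \eqref{eq:lt} reads $\frac12(E_1)_-^{3/2}+\sum_{j\ge2}(E_j)_-^{3/2}\le\frac3{16}\int V^2$. This is the Neumann case of the inequality in \cite{ELU14}.
\item The circle must be excluded, as small constant potentials show.
\item In the remaining ranges ($\frac12<\gamma<1$ for Dirichlet trees, $\frac12<\gamma<\frac32$ in general) we do not evaluate the optimal constant. We show that it lies between $L_\gamma$ and $\Lmat_\gamma$, so the question is reduced to one on the line.
\end{enumerate}
\end{remark}

\subsection{Unfolding a graph onto the line}

Let $\cN_\Gamma(E)$ be the number of $j$ with $E_j<E$. After scaling and inserting vertices of degree two, any compact graph with commensurable edge lengths has all edges of length one.

\begin{theorem}\label{thm:unfold}
Let $\Gamma$ be a compact graph, not a circle, with $m$ edges of length one, and let $V\in L^1(\Gamma)$ be real. There is a locally integrable function $W$ on $\R$, with values in the Hermitian $2m\times2m$ matrices, which has the following properties.
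\begin{enumerate}
\item For every $n\in\Z$ and every Borel function $\varphi\ge0$,
\[
 \int_n^{n+1}\tr\varphi(W)\,dx=2\int_\Gamma\varphi(V)\,dx .
\]
\item For an integer $M\ge1$, let $\cN_{W,M}(E)$ count the Dirichlet eigenvalues below $E$ of $-\frac{d^2}{dx^2}-W$ on $(-m,M+m)$. Then
\begin{equation}\label{eq:count}
 \cN_{W,M}(E)\ge 2M\,\cN_\Gamma(E)-(M+2m)\,\nu\qquad\text{for all }E\in\R.
\end{equation}
\item If $\Gamma$ is a Dirichlet tree, there are subspaces $K_n\subset\C^{2m}$ such that $-\frac{d^2}{dx^2}-W$, with form domain
\[
 \{\Phi\in H^1(\R;\C^{2m}):\Phi(n)\in K_n\text{ for all }n\in\Z\},
\]
is unitarily equivalent to the direct sum of countably many copies of $-\Delta-V$ on $\Gamma$.
\end{enumerate}
\end{theorem}

Part (3) gives a literal form to the analogy with domains. For $V=0$ we have $W=0$, so a Dirichlet tree is, up to multiplicity, the free vector-valued line with Dirichlet conditions imposed on some components at some points. Dropping these conditions is domain monotonicity. For instance, taking $V=0$ in \eqref{eq:count} and letting $M\to\infty$ gives \eqref{eq:bkkm} for these graphs.

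The potential $W$ is obtained by conjugating $V$ with powers of the usual bond scattering matrix of the graph \cite{KS99,BK13}. The new point is the embedding of test functions. A scalar function cannot be routed through a vertex of odd degree, but a $\C^2$-valued function can, after a change of frame. On a tree these changes of frame can be chosen consistently. Matrix potentials were used in \cite{LW00} to raise the dimension, and in \cite{ELU14} to treat stars.

\subsection{Eigenvalue ratios for general graphs}

Consecutive ratios are now understood sharply for planar domains \cite{HSZZ26}, and the first nontrivial ratio on Neumann trees with a bounded number of edges is maximized in \cite{HMO26}. On general graphs, the bounds of \cite{HKR26} either require $j>\nu$ or depend on the number of Dirichlet leaves. The next theorem removes both restrictions and solves \cite[Open Problem~1.12(4)]{HKR26}.

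\begin{theorem}\label{thm:ratio}
Let $k>j\ge1$. On every compact graph with $\lambda_j>0$,
\begin{equation}\label{eq:ratio}
 \frac{\lambda_k}{\lambda_j}\le256\pi\,\frac{k(k+3\nu)}{j^2}.
\end{equation}
Conversely, for all $N,\beta\ge0$ there is a compact graph with at most $N$ Neumann leaves and at most $\beta$ independent cycles on which $\lambda_j>0$ and
\[
 \frac{\lambda_k}{\lambda_j}\ge\frac3{10}\,\frac{k(k+N+\beta)}{j^2}.
\]
\end{theorem}

Thus the largest ratio has the Weyl order $k^2/j^2$ while $\nu\le k$, and grows linearly in $\nu$ afterwards. The numerical constants are not sharp, and \eqref{eq:hkr} is better when $j$ is large compared with $\nu$.

Theorem~\ref{thm:unfold} is proved in Section~\ref{sec:unfold}, Theorems~\ref{thm:lt} and~\ref{thm:lt-tree} in Section~\ref{sec:lt}, and Theorem~\ref{thm:ratio} in Section~\ref{sec:ratio}. The following questions remain.

\begin{problem}
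\begin{enumerate}
\item Characterize the graphs with cycles on which \eqref{eq:lt} holds with all weights equal to one.
\item For $\gamma>\frac32$, find the smallest admissible replacement for $\nu/2$ in \eqref{eq:lt}.
\item For fixed $k$ and $j$, find the exact asymptotics of $\sup\lambda_k/\lambda_j$ as $N+\beta\to\infty$.
\end{enumerate}
\end{problem}

\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Metric graphs}

A metric graph $\Gamma$ has at most countably many edges, each of finite positive length, and all vertex degrees are finite. Loops and parallel edges are allowed. Vertices of degree two may be inserted or suppressed freely; in particular, a half-line is regarded as an infinite chain of edges. The graph is compact if it has finitely many edges. For a compact graph, $\beta$ is the number of edges minus the number of vertices plus one. In general, it is the supremum of this number over compact connected subgraphs. Each leaf is designated as Dirichlet or Neumann.

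\subsection{Function spaces and Schr\"odinger operators}

Let $\D=\D(\Gamma)$ consist of the continuous functions which are $H^1$ on each edge, are supported on finitely many edges, and vanish at the Dirichlet leaves. For a real $V$ which is integrable on each edge, put
\[
 h_V[f]=\int_\Gamma\big(|f'|^2-V|f|^2\big)\,dx,\qquad
 E_j=\inf_{\substack{X\subset\D\\ \dim X=j}}\ \max_{0\ne f\in X}\frac{h_V[f]}{\|f\|^2},
\]
where $\|\cdot\|$ is the $L^2$-norm. On a compact graph these are the eigenvalues of $-\Delta-V$, and we call them $\lambda_j$ when $V=0$. In general they are the min-max values of the Friedrichs realization; see \cite{BK13} for background.

The number $\cN_\Gamma(E)$ is the largest dimension of a subspace of $\D$ on which $h_V[f]<E\|f\|^2$ for $f\neq0$. Since $\sum_{j\le n}w_j=(n-\frac\nu2)_+$, we have
\begin{equation}\label{eq:layer}
 \sum_j w_j(E_j)_-^\gamma=\int_0^\infty\Big(\cN_\Gamma(-t)-\frac\nu2\Big)_+\gamma t^{\gamma-1}\,dt .
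\end{equation}

\subsection{Edge length perturbations}

\begin{lemma}\label{lem:reduce}
Suppose that \eqref{eq:lt}, with some constant $C$ in place of $\Lmat_\gamma$, holds on all compact graphs other than circles whose edges have length one. Then it holds with the same constant on all graphs in Theorem~\ref{thm:lt}. The same implication holds within the class of Dirichlet trees.
\end{lemma}

\begin{proof}
It suffices to bound each finite partial sum in \eqref{eq:lt}. Choose trial spaces which nearly realize the finitely many $E_j$ involved. They are supported in a compact connected subgraph $\Gamma_0$. For each end of an edge outside $\Gamma_0$ that meets $\Gamma_0$, add the adjacent third of that edge, and make its free endpoint a Dirichlet leaf. The resulting compact graph is not a circle, and it carries all the trial spaces. Its value of $\nu$ is no larger than that of $\Gamma$, so its weights $w_j$ are no smaller. We may therefore assume that $\Gamma$ is compact.

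Now stretch each edge affinely to a rational length, and transplant $V$ and the trial functions. As the stretching factors tend to one, $\int V^{\gamma+1/2}$ converges to its original value, and so do both quadratic forms on each of the finite-dimensional trial spaces. We may thus assume that all lengths are rational. Finally, \eqref{eq:lt} is invariant under dilation, so we may make all lengths integers and subdivide the edges. Each of these steps preserves the class of Dirichlet trees.
\end{proof}

\section{Unfolding a graph onto the line}
\label{sec:unfold}

This section contains the proof of Theorem~\ref{thm:unfold}.

We first remove the cycles, as in the proof of \cite[Theorem~4.7]{BKKM17}. Since $\Gamma$ is connected and is not a circle, any cycle contains a vertex $v$ of degree at least three. Detach from $v$ the end of one edge of this cycle, and make that end a Neumann leaf. The graph stays connected, $v$ does not become a leaf, and $m$ and $\nu$ are unchanged. The space $\D$ only grows, so $\cN_\Gamma$ does not decrease. After $\beta$ such steps we may assume that \emph{$\Gamma$ is a tree with $\nu$ Neumann leaves}.

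\subsection{The operator on the line}

Let $B$ be the set of the $2m$ directed edges, or bonds, and let $\bar b$ be the reversal of $b$. For a function $f$ on $\Gamma$ and $s\in[0,1]$, let $f_b(s)$ be its value on $b$ at distance $s$ from the origin of $b$. Thus $f_{\bar b}(1-s)=f_b(s)$.

Define $S$ on $\C^B$ as follows. If $b_0,\dots,b_{d-1}$ are the bonds leaving a vertex, then
\begin{equation}\label{eq:S}
 (S\xi)_{b_i}=\frac2d\sum_{l=0}^{d-1}\xi_{\bar b_l}-\xi_{\bar b_i}.
\end{equation}
We use this formula also at leaves, where $d=1$. At each vertex it is a reflection, which fixes constant vectors and changes the sign of vectors with sum zero. Every bond enters exactly one vertex and leaves exactly one, so $S$ is unitary. Put
\[
 W(n+s)=S^{-n}\operatorname{diag}\big(V_b(s)\big)_{b\in B}\,S^n,\qquad n\in\Z,\quad 0<s<1 .
\]
Each edge gives two bonds, so part (1) of the theorem holds.

Given $\Psi\colon\R\to\C^B$ which is $H^1$ on each interval $(n,n+1)$, let $\Phi=S^{-n}\Psi$ on that interval. Then $\Phi$ is continuous if and only if
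\begin{equation}\label{eq:glue}
 \Psi(n+)=S\Psi(n-)\qquad\text{for all }n\in\Z .
\end{equation}
In terms of the generating function $\widehat\Psi(s,z)=\sum_n\Psi(n+s)z^n$, with $z$ on the unit circle $\T$, condition \eqref{eq:glue} becomes
\begin{equation}\label{eq:glue-hat}
 \widehat\Psi(0,z)=zS\,\widehat\Psi(1,z).
\end{equation}

\subsection{A frame on the tree}

\begin{lemma}\label{lem:frame}
There are row vectors $a_b(z)\in\C^2$, $b\in B$, whose entries are Laurent polynomials involving only the powers $z^n$ with $|n|\le m-1$, such that for all $z\in\T$:
\begin{enumerate}
\item $a_b(z)$ and $a_{\bar b}(z)$ are orthonormal, for every $b$;
\item at each vertex of degree $d\ge2$ there are orthonormal rows $p(z),q(z)$ and a numbering $b_0,\dots,b_{d-1}$ of the outgoing bonds with
\begin{equation}\label{eq:frame}
 a_{b_l}=\frac{p+\zeta^lq}{\sqrt2},\qquad z\,a_{\bar b_l}=\frac{p-\zeta^lq}{\sqrt2},\qquad\zeta=e^{2\pi i/d}.
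\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Assign $(1,0)$ and $(0,1)$ to the two bonds of one edge, and work outwards from that edge. As $\Gamma$ is a tree, each vertex is reached exactly once, and at that moment exactly one of its edges has been treated. Let $b_0$ be the bond leaving the vertex along that edge, and set
\[
 p=\frac{a_{b_0}+za_{\bar b_0}}{\sqrt2},\qquad q=\frac{a_{b_0}-za_{\bar b_0}}{\sqrt2}.
\]
These rows are orthonormal, and \eqref{eq:frame} holds for $l=0$. Use \eqref{eq:frame} to define the rows for $l\ge1$; they satisfy (1). The new rows are linear combinations of $a_{b_0}$, $z^{-1}a_{b_0}$, $a_{\bar b_0}$ and $za_{\bar b_0}$, with constant coefficients. So each step widens the range of powers by at most one on either side, and every edge is reached in at most $m-1$ steps.
\end{proof}

Since $\sum_l\zeta^l=0$, formulas \eqref{eq:S} and \eqref{eq:frame} give
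\begin{equation}\label{eq:key}
 a_{b_i}=z\Big(\frac2d\sum_la_{\bar b_l}-a_{\bar b_i}\Big)
\end{equation}
at every vertex of degree $d\geq2$. No such identity holds at a leaf.

\subsection{The embedding}

Let $\mathcal F=L^2(\T;\C^2)$, with normalized measure and with values written as columns. For $F\in L^2(\Gamma;\mathcal F)$, define $\Psi$ by
\[
 \widehat\Psi_b(s,z)=a_b(z)F_b(s,z),
\]
and let $JF=\Phi$ be the corresponding function from above. On each edge,
\[
 \begin{pmatrix}\widehat\Psi_b(s,z)\\ \widehat\Psi_{\bar b}(1-s,z)\end{pmatrix}
 =\begin{pmatrix}a_b(z)\\ a_{\bar b}(z)\end{pmatrix}F_b(s,z),
\]
and the matrix on the right is unitary and independent of $s$. By Parseval's identity, $J$ is therefore a unitary map of $L^2(\Gamma;\mathcal F)$ onto $L^2(\R;\C^B)$. For the same reason, if $F$ is $H^1$ on each edge, then
\begin{equation}\label{eq:forms}
 \sum_n\int_n^{n+1}\big(|\Phi'|^2-\langle\Phi,W\Phi\rangle\big)\,dx
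 =\int_\Gamma\big(\|F'\|_{\mathcal F}^2-V\|F\|_{\mathcal F}^2\big)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}(2)]
Let $X\subset\D$ be a subspace of dimension $\cN_\Gamma(E)$ on which $h_V[f]<E\|f\|^2$ for $f\neq0$. Consider the functions
\[
 F(x,z)=\sum_{n=0}^{M-1}\begin{pmatrix}f_n(x)\\ g_n(x)\end{pmatrix}z^n,\qquad f_n,g_n\in X .
\]
They form a space of dimension $2M\cN_\Gamma(E)$. For $F\ne0$, the right side of \eqref{eq:forms} equals $\sum_n(h_V[f_n]+h_V[g_n])$, which is less than $E\|F\|^2=E\|JF\|^2$.

We check \eqref{eq:glue-hat} vertex by vertex. If the bonds $b_l$ leave $v$, then $\widehat\Psi_{b_l}(0)=a_{b_l}F(v)$ and $\widehat\Psi_{\bar b_l}(1)=a_{\bar b_l}F(v)$. When $\deg v\ge2$, the condition follows from \eqref{eq:key}. At a Dirichlet leaf, both sides vanish. At a Neumann leaf with outgoing bond $b$, the condition is
\[
 \big(a_b(z)-za_{\bar b}(z)\big)F(v,z)=0 .
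\]
The left side is a scalar Laurent polynomial with powers between $1-m$ and $M+m-1$. So this amounts to at most $M+2m$ linear conditions on $F$.

Hence \eqref{eq:glue-hat} holds on a subspace of dimension at least $2M\cN_\Gamma(E)-(M+2m)\nu$. For $F$ in this subspace, $JF$ is continuous on $\R$. It vanishes outside $(-m,M+m)$, because $\widehat\Psi$ involves only powers between $1-m$ and $M+m-2$. Thus $JF\in H^1_0((-m,M+m);\C^B)$, and \eqref{eq:count} follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}(3)]
The direct sum of countably many copies of $-\Delta-V$ is the operator in $L^2(\Gamma;\mathcal F)$ given by the right side of \eqref{eq:forms}. Its form domain consists of the edgewise $H^1$ functions which are continuous and vanish at the leaves. It remains to find the image of this domain under $J$.

Let $v$ have degree $d\ge2$, and let $F^{(l)}$ be the limit of $F$ at $v$ along $b_l$. By \eqref{eq:frame}, the $F^{(l)}$ coincide if and only if there are $\alpha,\alpha'\in L^2(\T)$ with
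\[
 \sqrt2\,\widehat\Psi_{b_l}(0)=\alpha+\zeta^l\alpha',\qquad
 \sqrt2\,z\widehat\Psi_{\bar b_l}(1)=\alpha-\zeta^l\alpha'\qquad\text{for all }l .
\]
Indeed, these equations say that $pF^{(l)}=\alpha$ and $qF^{(l)}=\alpha'$. Equivalently, \eqref{eq:glue-hat} holds at $v$, and the vector $(\widehat\Psi_{b_l}(0))_l$ lies in the span $K^v$ of $(1)_l$ and $(\zeta^l)_l$. Similarly, $F$ vanishes at a leaf $v$ if and only if \eqref{eq:glue-hat} holds there and the outgoing value lies in $K^v:=\{0\}$. The assertion follows with $K_n=S^{-n}\bigoplus_vK^v$.
\end{proof}

\section{Lieb--Thirring inequalities}
\label{sec:lt}

\begin{proof}[Proof of Theorem~\ref{thm:lt}]
By Lemma~\ref{lem:reduce}, we may assume for the proof of \eqref{eq:lt} that Theorem~\ref{thm:unfold} applies. From \eqref{eq:count},
\[
 \big(2\cN_\Gamma(-t)-\nu\big)_+\le\liminf_{M\to\infty}\frac{\cN_{W,M}(-t)}{M}.
\]
Apply the matrix Lieb--Thirring inequality to $W$ restricted to $(-m,M+m)$. Since Dirichlet conditions only raise the eigenvalues, Theorem~\ref{thm:unfold}(1) gives
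\[
 \int_0^\infty\cN_{W,M}(-t)\,\gamma t^{\gamma-1}\,dt
 \le\Lmat_\gamma\int_{-m}^{M+m}\tr W^{\gamma+1/2}\,dx
 =2(M+2m)\,\Lmat_\gamma\int_\Gamma V^{\gamma+1/2}\,dx .
\]
Divide by $2M$ and use Fatou's lemma. In view of \eqref{eq:layer}, this proves \eqref{eq:lt}.

For (1), fix $\delta>0$. By the definition of $L_\gamma$ and the min-max principle, there is a potential $V_0\geq0$, $V_0\not\equiv0$, on a bounded interval whose Dirichlet counting function $\cN_0$ satisfies
\[
 \int_0^\infty\cN_0(-t)\,\gamma t^{\gamma-1}\,dt\ge(L_\gamma-\delta)\int V_0^{\gamma+1/2}\,dx.
\]
This property is invariant under dilation. We may therefore place $M$ disjoint copies of the interval, with its potential, inside one edge of $\Gamma$. Then $\cN_\Gamma\ge M\cN_0$. As $\cN_0$ is integer-valued, $(\cN_\Gamma-\frac\nu2)_+\ge(M-\frac\nu2)\cN_0$. So any admissible constant is at least $(1-\frac{\nu}{2M})(L_\gamma-\delta)$. Let $M\to\infty$ and $\delta\to0$. Sharpness for $\gamma=\frac12$ and $\gamma\ge\frac32$ now follows from \eqref{eq:known}.

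For (2), fix $\delta>0$. There is an even potential $V_0\ge0$ on $\R$ with $L_\gamma\int V_0^{\gamma+1/2}=1$ and ground state energy less than $-1+\delta$. For $\gamma=\frac32$ take $2\cosh^{-2}x$, and for $\gamma=\frac12$ take a narrow well of integral $2$.

Let $\Gamma$ be a star with $\nu+1$ long arms. One arm ends in a Dirichlet leaf, $N$ arms end in Neumann leaves, and $\beta$ arms end in short loops. On each of the last $\nu$ arms let $V=V_0(x)$, where $x$ is the distance from the outer end of the arm, and let $V=0$ elsewhere. The right side of \eqref{eq:lt} is then at most $\nu/2$.

On each of these arms, take the even ground state of $V_0$, cut it off near the center of the star, and extend it by a constant to the loop if there is one. If the arms are long enough and the loops short enough, these $\nu$ functions show that $E_\nu<-1+\delta$. With $\theta<\nu/2$ in place of $\nu/2$, the weights $w_1,\dots,w_\nu$ add up to more than $\nu/2$, by an amount independent of $\delta$. So the inequality fails for small $\delta$.
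\end{proof}

For convex functions of the eigenvalues on a Dirichlet tree, there is a simpler comparison which uses only scalar potentials. It combines an average over paths, in the spirit of the averaging in \cite{DH10}, with the standard Berezin--Lieb argument.

\begin{proof}[Proof of Theorem~\ref{thm:lt-tree}]
Optimality, and the case $\gamma=\frac12$, are contained in Theorem~\ref{thm:lt}. Let $\gamma\ge1$. By Lemma~\ref{lem:reduce} we may assume that $\Gamma$ is compact.

To each unoriented path $P$ joining two leaves, assign the weight $\omega_P=\prod_v(\deg v-1)^{-1}$, where $v$ runs over the interior vertices of $P$. For every edge $e$ we have $\sum_{P\supset e}\omega_P=1$. Indeed, $\omega_P$ is the probability of obtaining $P$ when $e$ is prolonged in both directions, with a uniform choice among the onward edges at each vertex. Consequently,
\begin{equation}\label{eq:paths}
 \int_\Gamma g\,dx=\sum_P\omega_P\int_Pg\,dx\qquad\text{for all }g\in L^1(\Gamma).
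\end{equation}

Let $u_j$ be orthonormal eigenfunctions on $\Gamma$. Let $\varepsilon_{P,i}$ and $\phi_{P,i}$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\frac{d^2}{dx^2}-V$ on the interval $P$. Put $c_{jPi}=|\int_Pu_j\overline{\phi_{P,i}}\,dx|^2$. Since $u_j|_P\in H^1_0(P)$, formula \eqref{eq:paths} yields
\[
 \sum_{P,i}\omega_Pc_{jPi}=1,\qquad\sum_{P,i}\omega_Pc_{jPi}\,\varepsilon_{P,i}=E_j .
\]
Extending $\phi_{P,i}$ by zero and applying Bessel's inequality in $L^2(\Gamma)$ gives $\sum_jc_{jPi}\le1$. The function $E\mapsto E_-^\gamma$ is convex and nonnegative. By Jensen's inequality, \eqref{eq:lt-line} and \eqref{eq:paths},
\[
 \sum_j(E_j)_-^\gamma\le\sum_P\omega_P\sum_i(\varepsilon_{P,i})_-^\gamma
 \le L_\gamma\sum_P\omega_P\int_PV^{\gamma+1/2}\,dx=L_\gamma\int_\Gamma V^{\gamma+1/2}\,dx .\qedhere
\]
\end{proof}

\section{Ratio bounds for general graphs}
\label{sec:ratio}

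In this section $\Gamma$ is compact, $V=0$, and functions are real. We scale $\Gamma$ so that $\lambda_k=1$. Then:
\begin{equation}\label{eq:few}
 \text{if $\|f'\|<\|f\|$ for all $f\ne0$ in a subspace $X\subset\D$, then $\dim X\le k-1$.}
\end{equation}
We draw two conclusions from this. Low-energy functions see a total length of order at most $k+\nu$. After a few points are grounded, all electrical resistances are of order at most $k/j$.

The first lemma applies a crude form of the length bounds of \cite{A16,BKKM17} to superlevel sets. This is how the number of Dirichlet leaves is eliminated.

\begin{lemma}\label{lem:mass}
Let $\rho\ge0$ be continuous on $\Gamma$, smooth on each closed edge, and zero at the Dirichlet leaves. Then
\[
 \int_\Gamma\rho\,dx\le\pi(k+3\nu)\max\rho+2\pi\int_\Gamma|\rho'|\,dx .
\]
\end{lemma}

\begin{proof}
Almost every $t\in(0,\max\rho)$ is a regular value on each edge and is not attained at a vertex. For such $t$, the level set $\{\rho=t\}$ has finitely many points, say $n(t)$. The set $U_t=\{\rho\ge t\}$ is a possibly disconnected graph with at most $N+n(t)$ leaves and at most $\beta$ independent cycles.

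Suppress its vertices of degree two. A component with $l$ leaves and $c$ independent cycles then has at most $2l+3c$ edges, as one sees by summing the degrees. So $U_t$ has at most $3\nu+2n(t)$ edges.

An edge of length $\ell$ has at least $\ell/\pi-1$ Dirichlet eigenvalues below $1$. Extend the corresponding eigenfunctions by zero. By \eqref{eq:few},
\[
 |U_t|\le\pi\big(k+3\nu+2n(t)\big).
\]
Integrate in $t$, using $\int n(t)\,dt=\int_\Gamma|\rho'|\,dx$.
\end{proof}

Let $\partial$ be the set of Dirichlet leaves. If there are none, let $\partial$ consist of one arbitrary point. For a finite set $Z\subset\Gamma$, the effective resistance from $x$ to $Z\cup\partial$ is
\[
 R(x,Z)=\sup\big\{f(x)^2: f\in\D,\ f|_{Z\cup\partial}=0,\ \|f'\|\le1\big\}.
\]

\begin{lemma}\label{lem:net}
Let $r=32k/j$. There is a set $Z$ with $|Z|<j/4$ such that $R(x,Z)\le r$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
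Give $\{f\in\D:f|_\partial=0\}$ the inner product $\int f'g'\,dx$, and let $G_x$ represent evaluation at $x$. The map $x\mapsto G_x$ is continuous, and $R(x,Z)$ is the squared distance from $G_x$ to the span of $\{G_y:y\in Z\}$. Hence the Gram determinants $D(Z)$ of these vectors satisfy $D(Z\cup\{x\})=D(Z)R(x,Z)$ for $x\notin Z$, with $D(\emptyset)=1$.

As in the choice of Fekete points, let $Z$ maximize $D(Z)r^{-|Z|}$ among sets of at most $k$ points. A maximizer exists by compactness, since the determinant vanishes when two points coincide. Comparison with the sets obtained by removing one point gives
\[
 R(y,Z\setminus\{y\})\ge r\qquad\text{for all }y\in Z .
\]

For $y\in Z$, let $g_y$ minimize $\|g'\|^2$ subject to $g(y)=1$ and $g=0$ on the rest of $Z\cup\partial$. Its energy is $I_y=R(y,Z\setminus\{y\})^{-1}\le1/r$. The function $g_y$ is piecewise linear and is harmonic off $Z\cup\partial$. By the maximum principle, $g_y\ge0$ and $\sum_yg_y\le1$. In particular, the sets $\{g_y>\frac12\}$ are pairwise disjoint.

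Let $\phi$ be Lipschitz with $\phi(0)=0$. Then $\phi\circ g_y-\phi(1)g_y$ vanishes on $Z\cup\partial$, so $\int g_y'\,(\phi\circ g_y)'\,dx=\phi(1)I_y$. By the coarea formula, this means that
\[
 \sum_{x:\,g_y(x)=t}|g_y'(x)|=I_y\qquad\text{for almost every }t\in(0,1).
\]
It follows that $\sum_{g_y(x)=t}|g_y'(x)|^{-1}\ge I_y^{-1}$, and therefore
\[
 \|(\phi\circ g_y)'\|^2=I_y\int_0^1\phi'(t)^2\,dt,\qquad
 \|\phi\circ g_y\|^2\ge I_y^{-1}\int_0^1\phi(t)^2\,dt .
\]

Put $s=\lceil4k/j\rceil<5k/j$. Let $\phi$ range over the span of the first $s$ Dirichlet eigenfunctions of $(\frac12,1)$, extended by zero. The functions $\phi\circ g_y$ form a space of dimension $s$, on which the Rayleigh quotient is at most $(2\pi s/r)^2<1$. These spaces live on disjoint sets for different $y$. Thus \eqref{eq:few} gives $s|Z|\le k-1$, so that $|Z|<j/4$.

In particular $|Z|<k$, so we may also compare $Z$ with $Z\cup\{x\}$. This gives $R(x,Z)\le r$ for every $x$.
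\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $Z$ be as in Lemma~\ref{lem:net}. Let $X$ be the space of those linear combinations of the first $j$ eigenfunctions which vanish on $Z\cup\partial$, and let $l=\dim X$. If $\Gamma$ has a Dirichlet leaf, then $l\ge j-|Z|$. Otherwise $j\ge2$, since $\lambda_j>0$, and $l\ge j-1-|Z|$. In both cases $l>j/4$.

Take an $L^2$-orthonormal basis $\psi_1,\dots,\psi_l$ of $X$, and put $\rho=\sum_i\psi_i^2$. Since $\|f'\|^2\le\lambda_j\|f\|^2$ on $X$,
\[
 \rho(x)=\max_{f\in X,\ \|f\|=1}f(x)^2\le\lambda_jR(x,Z)\le\lambda_jr,
 \qquad\int_\Gamma|\rho'|\,dx\le2l\sqrt{\lambda_j}.
\]
Lemma~\ref{lem:mass} now gives
\[
 l\le\pi(k+3\nu)\lambda_jr+4\pi l\sqrt{\lambda_j}.
\]
If $\sqrt{\lambda_j}>\frac1{8\pi}$, then $1/\lambda_j<64\pi^2<256\pi$, and \eqref{eq:ratio} holds. Otherwise
\[
 \frac1{\lambda_j}\le\frac{2\pi(k+3\nu)r}{l}\le256\pi\,\frac{k(k+3\nu)}{j^2}.
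\]
As $\lambda_k=1$, this is \eqref{eq:ratio}.

For the converse we drop the normalization, and let $\nu=N+\beta$ for the given $N$ and $\beta$. If $\nu<k$, a Dirichlet interval has ratio $k^2/j^2\ge k(k+\nu)/(2j^2)$.

Suppose that $\nu\ge k$, and set
\[
 \ell=\Big\lfloor\frac{k-1}j\Big\rfloor\ge\frac k{4j},\qquad q=\Big\lfloor\frac\nu j\Big\rfloor\ge\frac\nu{2j}.
\]
Take $j$ edges of length $\pi\ell$ issuing from a common vertex $o$. At the far end of each, attach $q$ pieces of length $\pi/2$. Each piece is either a loop or an edge ending in a Neumann leaf. Since $jq\le\nu$, we can use at most $\beta$ loops and at most $N$ leaves in total. Finally, join $o$ to a Dirichlet leaf by an edge of length $\varepsilon$.

On each of the $j$ branches, consider the function which increases linearly from $0$ to $1$ along the long edge and equals $1$ on the attached pieces. These test functions give $\lambda_j\le2/(\pi^2\ell q)$ for every $\varepsilon$.

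As $\varepsilon\to0$, the eigenvalues converge to those of the graph with a Dirichlet condition at $o$; see \cite{BLS19} or \cite[Theorem~2.4(1)]{HKR26}. In the limit the branches decouple. With one more Dirichlet condition, at the far end of its long edge, a branch has exactly $\ell-1$ eigenvalues below $1$. Without that condition it therefore has at most $\ell$. Since $j\ell\le k-1$, the limiting value of $\lambda_k$ is at least $1$. Thus
\[
 \liminf_{\varepsilon\to0}\frac{\lambda_k}{\lambda_j}\ge\frac{\pi^2\ell q}2\ge\frac{\pi^2k\nu}{16j^2}\ge\frac{\pi^2}{32}\,\frac{k(k+\nu)}{j^2}.
\]
As $\pi^2/32>3/10$, any sufficiently small $\varepsilon$ gives the required graph.
\end{proof}

\end{document}
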